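\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{tipa}
\usepackage{mathtools}
\usepackage[margin=1.5in]{geometry}

\newcommand{\modal}{{\Diamond}}
\newcommand{\shape}{\textup{\textesh}}
\newcommand{\Type}{\mathbf{Type}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\tot}{\mathsf{tot}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\dprod}[1]{({#1}) \to }
\newcommand{\dsum}[1]{({#1}) \times }
\newcommand{\trunc}[1]{\left\lVert#1\right\rVert}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Modal Fibrations by Currying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
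  A modality in homotopy type theory need not preserve the fibers of a map.
  Myers calls the maps whose fibers it does preserve \emph{modal fibrations},
  and characterizes them in ten equivalent ways. We give a short proof of his
  theorem from a single lemma, which is modal induction in curried form. The
  proof needs no orthogonality, no descent theorem, and no pasting of modally
  cartesian squares. It also removes the surjectivity hypothesis from the tenth
  characterization. We then give a short proof of Myers' criterion for
  recognizing fibrations in real cohesion.
\end{abstract}

\tableofcontents

\section{Introduction}

A modality $\modal$ replaces each type by a simpler one, and it usually damages
fiber sequences in the process. For example, the shape modality $\shape$ of
Shulman's real cohesion \cite{Shulman} takes a space to its homotopy type. It
turns the inclusion of a point in the real line into an equivalence, although
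that inclusion has empty fibers. To do algebraic topology with $\shape$, one
has to know which maps keep their fibers.

Myers studies this question for an arbitrary modality in \cite{Myers}. Given
$f : X \to Y$ and $y : Y$, the units $(-)^{\modal}$ induce a map $\delta_y$
from the fiber of $f$ to the fiber of $\modal f$. The latter is modal, so
$\delta_y$ extends to a map $\gamma_y$ in a triangle that he names the
\emph{modal prism}:
\[
\begin{tikzcd}
\fib_f(y) \arrow[rr, "\delta_y"] \arrow[dr, "(-)^{\modal}"'] & &
  \fib_{\modal f}(y^{\modal}) \\
& \modal \fib_f(y) \arrow[ur, "\gamma_y"'] &
\end{tikzcd}
\]

\begin{defn}
  The map $f$ is a \emph{$\modal$-fibration} when every $\gamma_y$ is an
  equivalence. It is \emph{$\modal$-\'etale} when every $\delta_y$ is an
  equivalence.
\end{defn}

The subject has roots in classical homotopy theory. Berrick and Dror Farjoun
\cite{BerrickFarjoun} characterized the fibrations of spaces that are preserved
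by a nullification, and showed that their pullbacks are preserved too; see also
Dror Farjoun and Scherer \cite{FarjounScherer}. In type theory, the foundations
of modalities are due to Rijke, Shulman, and Spitters \cite{RSS}. Descent for
\'etale maps and the equivalence/\'etale factorization system are developed by
Rijke \cite{RijkeThesis} and by Cherubini and Rijke \cite{CherubiniRijke}.

The main theorem of \cite{Myers} is the following. It is Theorem 1.2 there (we
use the numbering of the current arXiv version), and its terms are recalled in
Section \ref{sec:modalities}.

\begin{thm}\label{thm:main}
  Let $\modal$ be any modality and $f : X \to Y$ any map. Each of these
  conditions implies all the others.
  \begin{enumerate}
  \item The map $f$ is a $\modal$-fibration.
  \item Every fiber of $f$ is preserved by $\modal$.
  \item Every pullback along $f$ is preserved by $\modal$.
  \item The connected/modal factorization of $f$ equals its equivalence/\'etale
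    factorization.
  \item The modal factor of $f$ is a $\modal$-\'etale map.
  \item The equivalence factor of $f$ is a $\modal$-connected map.
  \item The naturality square of $f$ is $\modal$-cartesian.
  \item The map $\tot(\gamma)$ that compares the two factorizations is a
    $\modal$-fibration.
  \item The family $\modal\fib_f : Y \to \Type_{\modal}$ factors through the
    unit $Y \to \modal Y$.
  \item The induced map
    $\fib_{(-)^{\modal}}(x^{\modal}) \to \fib_{(-)^{\modal}}((fx)^{\modal})$
    is $\modal$-connected for each $x : X$.
  \end{enumerate}
\end{thm}

Myers includes (10) only for modalities with surjective units. We will see
that this hypothesis is not needed.

The proof in \cite{Myers} goes through the uniqueness of factorizations in two
orthogonal factorization systems (Lemma 3.2 there), a pasting calculus for
$\modal$-cartesian squares (Lemmas 2.8--2.10), a modal descent theorem applied
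to a cube (Theorem 2.12 and Corollary 3.3), descent for \'etale maps (Lemma
3.12), closure of fibrations under composition (Theorem 3.5), and a calculation
with fibers of fibers (Lemma 3.16). We replace all of this by one observation:
\begin{quote}
  \emph{If $P$ is a family of modal types over $\modal Y$, then a family of
  units $Ey \to P(y^{\modal})$ adds up to a unit
  $\dsum{y : Y} Ey \to \dsum{u : \modal Y} Pu$.}
\end{quote}
To see why, map into a modal type and curry. Applied over $Y$, the observation
proves $(9) \Rightarrow (1)$. Applied over the domain of a map $B \to Y$, it
proves $(1) \Rightarrow (3)$. The two halves of its proof give
$(8) \Rightarrow (1)$, and the rest is a matter of reading the definitions.

The observation itself is not new. Its halves are close to \cite[Lemma
1.24]{RSS} and \cite[Theorem 3.1(v)]{ChristensenRijke}. The idea of recognizing
a map of total spaces as a unit appears in \cite[Proposition
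5.1]{CherubiniRijke} and \cite[Theorem 2.12 and Lemma 3.12]{Myers}, where it is
obtained from closure properties of connected maps. Our contribution is to
prove it directly for families with arbitrary fibers and to derive the whole
theorem from it, so that the intermediate theory is no longer needed.

Section \ref{sec:modalities} lists the basic facts about modalities that we
use, and Section \ref{sec:fibrations} contains the proof. In Section
\ref{sec:shape} we apply the theorem to recover the criterion behind the
examples of \cite{Myers}: a map is a $\shape$-fibration if its fibers all
merely have one crisp homotopy type.

\begin{notation}
  We work in homotopy type theory with univalence \cite{HoTTBook}. As in
  \cite{Myers}, $\dsum{y : Y} Ey$ is the type of dependent pairs and
  $\dprod{y : Y} Ey$ is the type of dependent functions. A family of maps
  $\varphi_y : Ey \to Dy$ has a total map
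  $\tot(\varphi)(y, e) :\equiv (y, \varphi_y e)$. Its fiber over $(y, d)$ is
  the fiber of $\varphi_y$ over $d$ \cite[Theorem 4.7.6]{HoTTBook}.
\end{notation}

\section{Modalities and Their Units}\label{sec:modalities}

A modality gives each type $A$ a modal type $\modal A$ and a map
$(-)^{\modal} : A \to \modal A$, which is an equivalence exactly when $A$ is
modal. We write $\Type_{\modal}$ for the type of modal types. A map $g$ is
\emph{$\modal$-connected} if $\modal\fib_g(b)$ is contractible for all $b$, and
a \emph{$\modal$-equivalence} if $\modal g$ is an equivalence. A
\emph{$\modal$-unit} is a $\modal$-equivalence $g : A \to K$ with $K$ modal;
that is, a map to a modal type whose extension $\modal A \to K$ is an
equivalence. We use the following standard facts, from \cite[Section 1]{RSS}
and, for (M3), \cite[Lemma 2.9]{CORS}.

\begin{itemize}
\item[(M1)] Modal types are closed under identity types, under dependent
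  products over any type, and under dependent sums over a modal type. So the
  fibers of a map between modal types are modal, and ``$A$ is contractible'' is
  modal when $A$ is.
\item[(M2)] (\emph{$\modal$-induction.}) For $Z : \modal A \to \Type_{\modal}$,
  the restriction map
  \[ \big(\dprod{u : \modal A} Zu\big) \to
     \big(\dprod{a : A} Z(a^{\modal})\big) \]
  is an equivalence.
\item[(M3)] A map $g : A \to B$ is a $\modal$-equivalence if and only if
  precomposition $(B \to Z) \to (A \to Z)$ is an equivalence for every modal
  $Z$. The $\modal$-units out of a given type form a contractible type.
\item[(M4)] A map into a modal type is a $\modal$-unit if and only if it is
  $\modal$-connected.
\end{itemize}

The \emph{naturality square} of $f : X \to Y$ consists of the map $\modal f$
and a homotopy $n_f(x) : \modal f(x^{\modal}) = (fx)^{\modal}$. By (M2), this
pair is unique. The square is \emph{$\modal$-cartesian} if its gap map
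$X \to Y \times_{\modal Y} \modal X$ is $\modal$-connected.

Every map is the projection from the sum of its fibers. From now on we
therefore take
\[
  X \equiv \dsum{y : Y} Ey, \qquad f \equiv \fst, \qquad
  Fu :\equiv \fib_{\modal f}(u) \quad\text{for } u : \modal Y.
\]
The family $F$ is modal by (M1), and $\delta_y : Ey \to F(y^{\modal})$ sends
$e$ to $((y,e)^{\modal},\, n_f(y,e))$. Since $\gamma_y$ is the extension of
$\delta_y$ to $\modal Ey$,
\begin{equation}\label{eq:fibration}
  \text{$f$ is a $\modal$-fibration if and only if every $\delta_y$ is a
  $\modal$-unit.} \tag{$*$}
\end{equation}

Summing the prism over $Y$ factors $f$ as
\[
  X \xrightarrow{\ \tot((-)^{\modal})\ } M \xrightarrow{\ \tot(\gamma)\ } N
  \xrightarrow{\ \fst\ } Y,
\]
where $M :\equiv \dsum{y : Y} \modal Ey$ and
$N :\equiv \dsum{y : Y} F(y^{\modal})$. The \emph{connected/modal
factorization} is $X \to M \to Y$, and $M \to Y$ is the \emph{modal factor}.
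The \emph{equivalence/\'etale factorization} is $X \to N \to Y$, and
$\tot(\delta) : X \to N$ is the \emph{equivalence factor}. We need only these
descriptions, and not the fact that they belong to factorization systems.

\section{Characterizing Modal Fibrations}\label{sec:fibrations}

We begin with the observation from the introduction.

\begin{lem}\label{lem:curry}
  Let $E, D : Y \to \Type$ and $P : \modal Y \to \Type$.
  \begin{enumerate}
  \item[(a)] If each $\varphi_y : Ey \to Dy$ is a $\modal$-equivalence, then so
    is $\tot(\varphi)$.
  \item[(b)] The map
    $(y, p) \mapsto (y^{\modal}, p) :
      \dsum{y : Y} P(y^{\modal}) \to \dsum{u : \modal Y} Pu$
    is a $\modal$-equivalence.
  \item[(c)] If each $Pu$ is modal and each
    $\varphi_y : Ey \to P(y^{\modal})$ is a $\modal$-unit, then
    \[ (y, e) \mapsto (y^{\modal}, \varphi_y e) :
       \dsum{y : Y} Ey \to \dsum{u : \modal Y} Pu \]
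    is a $\modal$-unit.
  \end{enumerate}
\end{lem}
\begin{proof}
  We use (M3). Let $Z$ be modal. After currying, precomposition with the maps
  in (a) and (b) becomes, respectively,
  \begin{align*}
    \big(\dprod{y : Y} (Dy \to Z)\big) &\longrightarrow
      \big(\dprod{y : Y} (Ey \to Z)\big), \\
    \big(\dprod{u : \modal Y} (Pu \to Z)\big) &\longrightarrow
      \big(\dprod{y : Y} (P(y^{\modal}) \to Z)\big).
  \end{align*}
  The first is a product of equivalences. The second is an equivalence by
  $\modal$-induction, since $Pu \to Z$ is modal. The map in (c) is a composite
  of maps as in (a) and (b), and its codomain is modal by (M1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  $(1) \Rightarrow (4) \Rightarrow (9)$. If every $\gamma_y$ is an equivalence,
  then $\gamma$ identifies the families $\modal Ey$ and $F(y^{\modal})$
  together with their maps from $Ey$, and so identifies the two factorizations.
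  If the factorizations are equal, then $M \simeq N$ over $Y$. Hence
  $\modal Ey = F(y^{\modal})$ for all $y$, which is a factorization as in (9).

  \medskip\noindent
  $(9) \Rightarrow (1)$. We are given $P : \modal Y \to \Type_{\modal}$ with
  $\modal Ey = P(y^{\modal})$, and hence units
  $\varphi_y : Ey \to P(y^{\modal})$. The square
  \[
  \begin{tikzcd}[column sep=8em]
    \dsum{y : Y} Ey \arrow[d, "f"']
      \arrow[r, "{(y,e) \mapsto (y^{\modal},\, \varphi_y e)}"] &
    \dsum{u : \modal Y} Pu \arrow[d, "\fst"] \\
    Y \arrow[r, "(-)^{\modal}"'] & \modal Y
  \end{tikzcd}
  \]
  commutes by reflexivity, and its top map is a unit by Lemma
  \ref{lem:curry}(c). Units are unique, and so is the pair $(\modal f, n_f)$,
  so this is the naturality square of $f$. The map it induces on fibers over
  $y$ is $\varphi_y$. Thus $\delta_y$ is identified with the unit $\varphi_y$,
  and \eqref{eq:fibration} applies.

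  \medskip\noindent
  $(5) \Leftrightarrow (9)$. A map between modal types is a unit exactly when
  it is an equivalence. Since $M \to Y$ has modal fibers, it is therefore
  \'etale exactly when it is a fibration. We have just proved
  $(1) \Leftrightarrow (9)$ for all maps, so this happens exactly when
  $\modal\modal E = \modal E$ factors through $\modal Y$.

  \medskip\noindent
  $(1) \Rightarrow (3) \Rightarrow (2) \Rightarrow (1)$. Let $k : B \to Y$. The
  naturality squares of $f$ and $k$ induce a map from the pullback of $f$ and
  $k$ to the pullback of $\modal f$ and $\modal k$, namely
  \[ (b, e) \mapsto (b^{\modal}, \varphi_b e) :
     \dsum{b : B} E(kb) \to \dsum{v : \modal B} F(\modal k(v)), \]
  where $\varphi_b$ is $\delta_{kb}$ followed by transport along
  $n_k(b)^{-1} : (kb)^{\modal} = \modal k(b^{\modal})$. Its extension along the
  unit of its domain is the gap map of $\modal$ applied to the pullback square.
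  So $\modal$ preserves the pullback exactly when the displayed map is a unit.
  Given (1), each $\varphi_b$ is a unit, and Lemma \ref{lem:curry}(c) over $B$
  gives (3). Condition (2) is the case $B \equiv \ast$ of (3). It says that
  every $\gamma_y$ is an equivalence, which is (1).

  \medskip\noindent
  $(1) \Leftrightarrow (8)$. Put $t :\equiv \tot(\gamma)$. Given (1), the
  fibers of $t$ are contractible, so $t$ satisfies (9) and is a fibration. For
  the converse, observe that the unit of $X$ is the composite
  \[ X \longrightarrow M \xrightarrow{\ t\ } N \longrightarrow
     \dsum{u : \modal Y} Fu \simeq \modal X. \]
  The first and third arrows are $\modal$-equivalences by Lemma
  \ref{lem:curry}(a) and (b). Hence $\modal t$ is an equivalence. If $t$ is a
  fibration, it follows that $\modal\fib_t(z)$ is contractible for all $z : N$.
  But the fibers of $t$ are those of the maps $\gamma_y$, which are modal by
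  (M1). So these fibers are contractible, and (1) holds.

  \medskip\noindent
  $(1) \Leftrightarrow (6) \Leftrightarrow (7) \Leftrightarrow (10)$. Consider
  the gap map $X \to Y \times_{\modal Y} \modal X$. As a map over $Y$, it is
  the equivalence factor $\tot(\delta) : X \to N$. So (6) and (7) both say that
  every $\delta_y$ is $\modal$-connected, which is (1) by (M4) and
  \eqref{eq:fibration}. As a map over $\modal X$, the same gap map is the total
  map of the induced maps
  \[ \rho_u : \fib_{(-)^{\modal}}(u) \to \fib_{(-)^{\modal}}(\modal f(u)),
     \qquad u : \modal X. \]
  So (7) also says that every $\rho_u$ is $\modal$-connected. For fixed $u$,
  this is the type
  \[ \dprod{z : \fib_{(-)^{\modal}}(\modal f(u))}
     \mathsf{isContractible}\big(\modal\fib_{\rho_u}(z)\big), \]
  which is modal by (M1). By $\modal$-induction, it holds for all $u$ if and
  only if it holds for all $u$ of the form $x^{\modal}$. Up to transport along
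  $n_f(x)$, the map $\rho_{x^{\modal}}$ is the map in (10).
\end{proof}

\begin{rmk}
  The proof of $(9) \Rightarrow (1)$ identifies any pair $(P, \varphi)$ with
  $(F, \delta)$. So the factorization in (9) is unique when it exists.
\end{rmk}

The closure properties that accompany the theorem in \cite{Myers} now follow
from it.

\begin{cor}
  Pullbacks and composites of $\modal$-fibrations are $\modal$-fibrations.
\end{cor}
\begin{proof}
  If $\modal E$ factors through $\modal Y$ as $P$, and $k : B \to Y$, then
  $\modal E \circ k$ factors through $\modal B$ as $P \circ \modal k$. So (9)
  is stable under pullback. A pullback along $g \circ f$ is the pasting of a
  pullback along $g$ and a pullback along $f$. If $\modal$ preserves both, then
  it preserves their pasting. So (3) is stable under composition.
\end{proof}

\section{Maps with a Constant Crisp Fiber are $\shape$-Fibrations}
\label{sec:shape}

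We finish in real cohesion \cite{Shulman}. The modality $\shape$ is
nullification at $\Rb$, and its modal types are called \emph{discrete}. The
modality $\shape_n$ is the nullification whose modal types are the discrete
$n$-types. The universal property of a nullification holds for null types in
every universe. Propositions are discrete because $\Rb$ is inhabited, so
subtypes of discrete types are discrete by (M1).

Each crisp type $A$ has a counit $\varepsilon : \flat A \to A$. The type
$\flat A$ is inductively generated by elements $a^{\flat}$ for crisp $a :: A$,
and $\varepsilon(a^{\flat}) \equiv a$. We use three facts from \cite{Shulman}.
\begin{itemize}
\item[(C1)] A crisp type is discrete if and only if its counit is an
  equivalence (Axiom $\Rb\flat$).
\item[(C2)] The type $\flat A$ is discrete (Theorem 6.18, with (C1)).
\item[(C3)] For crisp $a, b :: A$, there is an equivalence
  $(a^{\flat} = b^{\flat}) \simeq \flat(a = b)$ under which
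  $\mathsf{ap}_{\varepsilon}$ is the counit of $a = b$ (Theorem 6.1).
\end{itemize}

The next result is \cite[Theorem 6.1]{Myers}. The embedding in its proof comes
from Lemma 5.6 there. Myers goes on to commute $\flat$ with sums and
propositional truncation in order to show that a classifying type is discrete.
We skip that step by lifting to $\flat\Type_{\shape}$ directly.

\begin{thm}
  Let $f : X \to Y$, and let $K :: \Type_{\shape}$ be crisp. Suppose that
  $\trunc{K = \shape\fib_f(y)}$ for all $y : Y$. Then $f$ is a
  $\shape$-fibration, and it is a $\shape_{n+1}$-fibration if $K$ is an
  $n$-type. If also $\trunc{K = \fib_f(y)}$ for all $y$, then ``fibration'' may
  be replaced by ``\'etale map'' in both conclusions.
\end{thm}
\begin{proof}
  Write $U :\equiv \Type_{\shape}$. For crisp $A, B :: U$, the crisp type
  $A = B$ is equivalent to $A \simeq B$, which is discrete by (M1). By (C1),
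  (C3), and $\flat$-induction, $\varepsilon : \flat U \to U$ is therefore an
  embedding. Its fiber over $\shape\fib_f(y)$ is then a proposition, and this
  fiber is merely inhabited by $K^{\flat}$. So $\shape\fib_f$ lifts to a map
  $\ell : Y \to \flat U$. By (C2), $\ell$ factors through $\shape Y$, and
  condition (9) of Theorem \ref{thm:main} holds.

  If $K$ is an $n$-type, then so is $\shape\fib_f(y)$, which therefore equals
  $\shape_{n+1}\fib_f(y)$. The map $\ell$ lands in the subtype of those
  $w : \flat U$ for which $\varepsilon w$ is an $n$-type. This subtype is
  discrete, and it is an $(n+1)$-type because it embeds in the type of
  $n$-types. So $\ell$ factors through $\shape_{n+1} Y$, and (9) holds for
  $\shape_{n+1}$.

  Under the last hypothesis the fibers of $f$ are modal for the modality in
  question, and a fibration with modal fibers is \'etale by
  \eqref{eq:fibration}.
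\end{proof}

\end{document}
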